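\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Volume-preserving and Hamiltonian\\ holomorphic vector fields\\ without separatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the Camacho--Sad separatrix theorem extends to conservative holomorphic vector fields in higher dimension, and give two negative answers.

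\smallskip

First, we construct a divergence-free polynomial vector field on $\C^3$ with an isolated zero through which no invariant curve passes, not even a formal one. Dimension three is the smallest possible. In this dimension the Baum--Bott formula forces a separatrix whenever the leading homogeneous part is nondegenerate. We get around it by using a field with two weighted leading parts that share an edge.

\smallskip

Second, for every $n\ge3$ we construct a polynomial Hamiltonian on $\C^{2n}$ with an isolated critical point through which no formal invariant curve passes. The same method gives divergence-free examples in all dimensions greater than three.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a germ of holomorphic vector field on $(\C^N,0)$ with $X(0)=0$. A {\it separatrix} of $X$ is a germ of irreducible analytic curve through $0$, possibly singular, to which $X$ is tangent. Camacho and Sad \cite{CS} proved that a separatrix always exists when $N=2$. G\'omez-Mont and Luengo \cite{GL} showed that this fails for $N=3$, and Luengo and Olivares \cite{LO} gave examples for all $N\ge3$.

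\medskip

Extra structure can bring separatrices back. They exist for real analytic gradients, by Moussu \cite{Mo}. They also exist for fields on $(\C^3,0)$ embedded in a rank two representation of a two-dimensional Lie algebra, by Rebelo and Reis \cite{RR}. See \cite[\S3]{Re} for a survey. This leads to the following problem.

\medskip

\noindent{\it Must $X$ have a separatrix if it preserves a holomorphic volume form? Must it have one if it is Hamiltonian?}

\medskip

These are local holomorphic counterparts of the volume-preserving and Hamiltonian Seifert problems \cite{Ku,He}. We know of no earlier answer to either question in dimension greater than two. In \S\ref{s2} we answer the first in the lowest dimension in which it arises.

\medskip

\noindent\textbf{Theorem} {\it There is a divergence-free polynomial vector field on $\C^3$ which has an isolated zero at the origin and no formal invariant curve through the origin.}

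\medskip

The proof has three steps.
\begin{itemize}
\item[(i)] We write down a family of divergence-free fields with one leading part for the weights $(3,4,1)$ and another for the weights $(4,5,1)$. Each leading part defines a planar vector field. Under a condition on their common terms, every invariant curve starts at one of seven zeros of these planar fields.
\item[(ii)] Each zero has an index. When the index lies in a certain infinite set of negative rational numbers, the zero is resonant, and terms of higher order can destroy the curves starting there. For a single nondegenerate homogeneous leading part the indices add up to $1$, so they cannot all be negative (Proposition \ref{bb}).
\item[(iii)] In our family the seven zeros carry five indices, and we prove that these satisfy no algebraic relation. Hence all the zeros can be made resonant at once. If the resonances have high order, the condition needed in (i) follows automatically.
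\end{itemize}

Our second result, proved in \S\ref{s3}, answers the Hamiltonian question.

\medskip

\noindent\textbf{Theorem} {\it For every $n\ge3$ there is a polynomial Hamiltonian on $\C^{2n}$ whose vector field has an isolated zero at the origin and no formal invariant curve through the origin. For $n=3$ one can take}
\begin{equation}
H=p_1q_2+p_2q_3+\tfrac12p_3^2-22(q_1q_3-2q_2^2)^2+90q_2^4-270q_1^4q_2^2-90q_1^8-q_1^9.
\tag{$*$}\label{explicit}
\end{equation}
{\it For every $N\ge4$ there is a divergence-free polynomial vector field on $\C^N$ with the same two properties.}

\medskip

So among dimensions $N\ge2$, volume preservation guarantees a separatrix exactly when $N=2$. We do not settle the case of Hamiltonians with exactly two degrees of freedom.

\begin{center}\textbf{Outline of the paper}\end{center}

Section \ref{s1} collects elementary facts on invariant curves, resonances and indices. Sections \ref{s2} and \ref{s3} prove the two theorems and are independent of each other. Section \ref{s4} credits the earlier ideas we use, draws a consequence for local diffeomorphisms, and describes the remaining case.

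\begin{center}\textbf{Notations and conventions}\end{center}

A {\it Puiseux series} in $x$ is a formal series $\sum c_\nu x^\nu$ whose exponents lie in $\frac1q\Z$ for some $q\ge1$ and are bounded below. Its {\it order} is its least exponent, and $\ord0=\infty$. The order of a vector of series is the least order of its entries. We write $\theta=x\,d/dx$, or $\theta=z\,d/dz$ when the variable is $z$. If $\ord U\ge0$, then $U(0)$ is the constant term of $U$, and $\ord\theta U>0$. Divergence is taken for the standard volume form. The vector field of a Hamiltonian $H$ is given by $\dot q_j=\pd H/\pd p_j$ and $\dot p_j=-\pd H/\pd q_j$.

\section{Background material}
\label{s1}

The material of this section is classical in nature. We include proofs of the versions we need.

\subsection{Formal invariant curves}

\begin{dfn}
A {\it formal curve} is a nonzero element $\gamma\in(t\,\C[[t]])^N$. It is {\it invariant} under $X$ if $X(\gamma)\wedge\gamma'=0$, or equivalently if $X(\gamma)=\mu\gamma'$ for some $\mu\in\C((t))$. We allow $\mu=0$.
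\end{dfn}

A parametrization of a separatrix is a formal invariant curve. So is a parametrization of a curve of zeros of $X$. Hence {\it if $X(0)=0$ and $X$ has no formal invariant curve, then the zero is isolated.}

\begin{lem}
\label{curves}
Let $\gamma$ be a formal invariant curve of $X$, and let $\varphi$ be a function germ.
\begin{itemize}
\item[\bf(a)] If $\varphi\circ\gamma=0$, then $(X\varphi)\circ\gamma=0$.
\item[\bf(b)] Let $x$ be a coordinate with $x\circ\gamma\ne0$. Then functions restrict along $\gamma$ to Puiseux series in $x$, and $(X\varphi)\circ\gamma=D(\varphi\circ\gamma)$, where $D=\bigl((Xx)\circ\gamma\bigr)\,d/dx$.
\end{itemize}
\end{lem}

\begin{proof}
The chain rule gives $(X\varphi)\circ\gamma=\mu\,(\varphi\circ\gamma)'$, which proves (a). For (b), reparametrize so that $x\circ\gamma$ is a power of $t$, and compare this formula for $\varphi$ and for $x$.
\end{proof}

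\subsection{Resonant equations}

Consider a system
\begin{equation}
\theta U=\Phi(z,U),
\label{system}
\end{equation}
where $\Phi$ is holomorphic near $(0,\xi)\in\C\times\C^2$ and $\Phi(0,\xi)=0$. Suppose that $B=\pd_U\Phi(0,\xi)$ has one negative eigenvalue, and that its other eigenvalue is a positive integer $\rho$.

Since $j-B$ is invertible for $0<j<\rho$, solving term by term gives a unique polynomial $U^*=\xi+\sum_{0<j<\rho}U_jz^j$ such that
\[
\Phi(z,U^*)-\theta U^*=r\,z^\rho+O(z^{\rho+1})\qquad\text{for some }r\in\C^2.
\]
The class of $r$ in the one-dimensional space $\operatorname{coker}(\rho-B)$ is the {\it obstruction} at $\xi$. For fixed $B$, it is a polynomial in the other Taylor coefficients of $\Phi$.

\begin{lem}
\label{obstruction}
If the obstruction is nonzero, then \eqref{system} has no Puiseux solution with $\ord U\ge0$ and $U(0)=\xi$.
\end{lem}

\begin{proof}
Write a solution as $U^*+\epsilon$, and put $\nu=\ord\epsilon\in(0,\infty]$. Then $(\theta-B)\epsilon-rz^\rho$ has order greater than $\min(\nu,\rho)$. If $\nu<\rho$, the leading coefficient of $\epsilon$ is an eigenvector of $B$ with eigenvalue $\nu$, which is impossible. If $\nu\ge\rho$, the coefficient of $z^\rho$ shows that $r$ lies in the image of $\rho-B$.
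\end{proof}

We also need a scalar version. A {\it differential polynomial} $\cE(w)$ is a polynomial with constant coefficients in $w,\theta w,\theta^2w,\dots$. Its {\it indicial polynomial} at a constant $c$ is
\[
I_c(\nu)=\sum_{j\ge0}\frac{\pd\cE}{\pd(\theta^jw)}(c)\,\nu^j.
\]

\begin{lem}
\label{scalar}
Let $\rho$ be a positive integer. Suppose that for every constant $c$ with $\cE(c)=0$, the smallest positive real root of $I_c$ is $\rho$. Then $\cE(w)=x^\rho$ has no Puiseux solution with $\ord w\ge0$.
\end{lem}

\begin{proof}
Let $w$ be a solution and $c=w(0)$. Taking constant terms gives $\cE(c)=0$, so $w\ne c$. Let $Cx^\nu$ be the leading term of $w-c$. Then $\cE(w)=CI_c(\nu)x^\nu$ plus terms of higher order. So $\cE(w)$ has order $\nu$ if $\nu<\rho$, and order greater than $\rho$ if $\nu\ge\rho$. In neither case does it equal $x^\rho$.
\end{proof}

\subsection{Indices and the Baum--Bott relation}

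\begin{dfn}
\label{index}
Let $W$ be a planar vector field and $\lambda$ a function with $\dv W=-A\lambda$, where $A>0$ is a constant. The {\it index} of a nondegenerate zero $\xi$ of $W$ is
\[
\iota(\xi)=\frac{\lambda(\xi)^2}{\det dW(\xi)}.
\]
We call $\xi$ {\it resonant of order $\rho$} if $\iota(\xi)=-1/(\rho(\rho+A))$ for a positive integer $\rho$.
\end{dfn}

At a resonant zero $\lambda(\xi)\ne0$. The matrix $dW(\xi)/\lambda(\xi)$ then has trace $-A$ and determinant $-\rho(\rho+A)$, so its eigenvalues are $\rho$ and $-\rho-A$.

\medskip

The next proposition is not used in our proofs, but it shows what an example in dimension three has to avoid. It rests on two classical results. The Baum--Bott formula \cite{BB} says that if a section $W$ of $T\PP^2(d-1)$ has only nondegenerate zeros, then the sum of $(\tr dW)^2/\det dW$ over them is $(d+2)^2$. The Briot--Bouquet theorem says that if $\Phi(0,\xi)=0$ and no eigenvalue of $\pd_U\Phi(0,\xi)$ is a positive integer, then \eqref{system} has a holomorphic solution with $U(0)=\xi$.

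\begin{prop}
\label{bb}
Let $X$ be a divergence-free germ on $(\C^3,0)$ with lowest homogeneous part $Y$ of degree $d\ge1$. If the section of $T\PP^2(d-1)$ induced by $Y$ has only nondegenerate zeros, then $X$ has a separatrix.
\end{prop}

\begin{proof}
In the chart $(x,y)=zU$, the section is $W=(Y_1,Y_2)(U,1)-\lambda U$, where $\lambda=Y_3(U,1)$. Euler's identity and $\dv Y=0$ give $\dv W=-(d+2)\lambda$. By the Baum--Bott formula the indices add up to $1$. So some zero $\xi$, which we may assume lies in this chart, has an index with positive real part. There $\lambda(\xi)\ne0$, and $\xi$ is not resonant. Near $(0,\xi)$, invariant graphs $U(z)$ are the solutions of a system \eqref{system} with $\Phi(0,U)=W/\lambda$, and the Briot--Bouquet theorem applies.
\end{proof}

\section{Constructing a volume-preserving example in dimension three}
\label{s2}

We now state our first result in a precise form.

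\begin{thm}
\label{main1}
Write $u=xz$. There are quadratic forms $R(u,y)$ and $Q(u,y)$, a linear form $L(u,y)$, and polynomials $f(z),g(z)$ divisible by $z^{10}$, such that
\begin{equation}
X=\bigl(R-uL+f(z)\bigr)\,\pd_x+z\bigl(Q+g(z)\bigr)\,\pd_y+\bigl(z^2L+x^2\bigr)\,\pd_z
\label{field}
\end{equation}
is divergence-free and has no formal invariant curve. In particular its zero at the origin is isolated.
\end{thm}

The proof occupies \S\ref{s2.1}--\S\ref{s2.4}. We begin by parametrizing the forms. We identify a form in $(u,y)$ with the polynomial in $s$ obtained by setting $(u,y)=(1,s)$, and a prime denotes $d/ds$.

Choose distinct $s_1,s_2,s_3\in\C$, and $a=(a_1,a_2,a_3)\in\C^3$ with $a_1+a_2+a_3=0$. Set
\begin{equation}
G=\prod_{j=1}^3(s-s_j),\qquad L=G\sum_{j=1}^3\frac{a_j}{s-s_j},\qquad R=-\frac{G'+L}3,\qquad Q=G+sR.
\label{forms}
\end{equation}
Then $\deg L\le1$, the polynomial $R$ is quadratic with leading coefficient $-1$, and $\deg Q\le2$. Also $L(s_j)=a_jG'(s_j)$.

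The divergence of \eqref{field} is $z(R_u+Q_y+L)$. At $(1,s)$ we have
\[
R_u+Q_y=2R-sR'+Q'=3R+G'=-L.
\]
So $X$ is divergence-free for all $f$ and $g$. We take
\begin{equation}
f=z^{10}+O(z^{11}),\qquad g=bz^{10}+O(z^{11}),\qquad b\in\C.
\label{fg}
\end{equation}
Finally, let $e_2,e_3$ be the second and third elementary symmetric functions of the $a_j$, and put
\[
\chi(A)=\prod_{j=1}^3(1+Aa_j)=1+e_2A^2+e_3A^3.
\]

\subsection{Locating invariant curves in two charts}
\label{s2.1}

Write $U=(U_1,U_2)$ and $V(U)=(R(U),Q(U))$. For real $\kappa$ put
\[
V_\kappa(U)=V(U)-\kappa L(U)\,U=(R_\kappa,Q_\kappa).
\]
As polynomials in $s$,
\begin{equation}
R_\kappa=-\tfrac13\bigl(G'+(1+3\kappa)L\bigr),\qquad Q_\kappa=G+sR_\kappa.
\label{Rk}
\end{equation}
The form $R_\kappa$ takes the value $-1$ at $(0,1)$. So a nontrivial zero of $V_\kappa$ corresponds to a common root of $G$ and $R_\kappa$, and
\begin{equation}
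V_\kappa\text{ has a zero }U\ne0\quad\Longleftrightarrow\quad\chi(1+3\kappa)=0.
\label{edge}
\end{equation}

Our two planar fields are
\begin{align*}
W_4&=V_4-U_1^2\,(3U_1,4U_2),&\lambda_4&=L+U_1^2,\\
W_5&=V_5+(1,b),&\lambda_5&=L.
\end{align*}
Since $\dv V=-L$ and $\dv(LU)=3L$, we have
\[
\dv W_4=-13\lambda_4,\qquad\dv W_5=-16\lambda_5.
\]
So Definition \ref{index} applies to them, with $A=13$ and $A=16$ respectively.

Put $\ell_\kappa(z,U)=L(U)+z^{\kappa-4}U_1^2$, and consider the equation
\begin{equation}
\ell_\kappa\,\theta U=V(U)+z^{\kappa-4}(U_1^3,0)+z^{-2\kappa}\bigl(f(z),g(z)\bigr)-\kappa\,\ell_\kappa U.
\label{Ek}
\end{equation}
For $\kappa=4$ and $\kappa=5$ its coefficients are polynomials in $(z,U)$. At $z=0$, the factor $\ell_\kappa$ then becomes $\lambda_\kappa$ and the right hand side becomes $W_\kappa$.

\begin{prop}
\label{locate}
Suppose $\chi$ has no root in the real interval $[13,16]$. If $X$ has a formal invariant curve, then for $\kappa=4$ or $\kappa=5$ equation \eqref{Ek} has a Puiseux solution $U$ with $\ord U\ge0$, $U(0)\ne0$ and $W_\kappa(U(0))=0$.
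\end{prop}

\begin{proof}
Let $(x(t),y(t),z(t))$ be the curve, and put
\[
\nu=\min\bigl(\tfrac13\ord x,\ \tfrac14\ord y,\ \ord z\bigr).
\]
Let $\bar x,\bar y,\bar z$ be the coefficients of $t^{3\nu},t^{4\nu},t^\nu$ in $x,y,z$. They are not all zero. Along the curve, the components $X_1,X_2,X_3$ of $X$ have orders at least $8\nu,9\nu,6\nu$.

Suppose $\bar z=0$. The coefficient of $t^{9\nu}$ in $X_3\,t\frac{dx}{dt}=X_1\,t\frac{dz}{dt}$ gives $3\nu\bar x^3=0$. The coefficient of $t^{12\nu}$ in $X_1\,t\frac{dy}{dt}=X_2\,t\frac{dx}{dt}$ then gives $-4\nu\bar y^3=0$. This is a contradiction, so $\bar z\ne0$. Therefore $u=xz$ and $y$ are Puiseux series in $z$ of order at least $4$.

From \eqref{field} we get $Xu=z(R+f)+x^3$. By Lemma \ref{curves}(b), and since $x=u/z$,
\[
\bigl(L(u,y)+z^{-4}u^2\bigr)\,\theta(u,y)=V(u,y)+(z^{-4}u^3,0)+(f,g).
\]
Let $\kappa=\min(\ord u,\ord y,5)\in[4,5]$, and write $(u,y)=z^\kappa U$. Dividing by $z^{2\kappa}$ gives \eqref{Ek}. Its left hand side has positive order, so the constant term of its right hand side vanishes.

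If $4<\kappa<5$, this says that $V_\kappa(U(0))=0$ with $U(0)\ne0$, which \eqref{edge} and the hypothesis exclude. Hence $\kappa\in\{4,5\}$ and $W_\kappa(U(0))=0$. For $\kappa=4$ we have $U(0)\ne0$ by the definition of $\kappa$. For $\kappa=5$ this holds because $W_5(0)\ne0$.
\end{proof}

\subsection{Computing the indices}
\label{s2.2}

Define polynomials in $s$ by
\[
M=\tfrac13R_4=-\tfrac19(G'+13L),\qquad\Delta=G-sM,\qquad\Gamma=Q_5-bR_5=G+(s-b)R_5.
\]
The leading terms of $M$ and $\Delta$ are $-\frac13s^2$ and $\frac43s^3$. Let $\cU$ be the Zariski open set of parameters $(s_1,s_2,s_3,a,b)$ for which
\begin{itemize}
\item the $s_j$ are distinct and $\chi(13)\chi(16)\ne0$;
\item $\Delta$ has three distinct roots;
\item $\Gamma$ has degree two and has two distinct roots.
\end{itemize}
We will see in \S\ref{s2.3} that $\cU$ is nonempty. For $A\ne0$ with $\chi(A)\ne0$, put
\begin{equation}
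S(A)=\sum_{j=1}^3\frac{a_j^2}{1+Aa_j}=-\frac1A\sum_{j=1}^3\frac{a_j}{1+Aa_j}=-\frac{2e_2+3Ae_3}{\chi(A)}.
\label{S}
\end{equation}
The second equality uses $\sum a_j=0$, and the third uses the logarithmic derivative of $\chi$.

\begin{lem}
\label{residue}
Suppose $A\,\chi(A)\ne0$, and let $K=G'+AL$. Let $\Psi$ be a polynomial of degree at least two, with simple roots, such that $\Psi\equiv G$ modulo $K$. Then $K$ and $\Psi$ are coprime, and
\[
\sum_{\Psi(s)=0}\frac{L(s)^2}{K(s)\Psi'(s)}=S(A).
\]
\end{lem}

\begin{proof}
The polynomial $K$ is quadratic, and $K(s_j)=(1+Aa_j)G'(s_j)\ne0$. So $K$ is coprime to $G$, and hence to $\Psi$. The forms $L^2ds/(K\Psi)$ and $L^2ds/(KG)$ are regular at infinity, and their difference is regular at the roots of $K$. By the residue theorem, the sum of the residues of the first at the roots of $\Psi$ equals the sum of the residues of the second at the $s_j$. The residue at $s_j$ is $a_j^2/(1+Aa_j)$.
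\end{proof}

\begin{prop}
\label{sums}
Let the parameters lie in $\cU$.
\begin{itemize}
\item[\bf(a)] The field $W_4$ has three zeros other than the origin, one for each root of $\Delta$. They are nondegenerate, and their indices $\iota_1,\iota_2,\iota_3$ are the values at these roots of
\begin{equation}
-\frac{(L+M)^2}{3M\Delta'}.
\label{i4}
\end{equation}
\item[\bf(b)] The field $W_5$ has four zeros, a pair $\pm\xi$ for each root of $\Gamma$. They are nondegenerate, and the two zeros of a pair have the same index. These indices $\iota_4,\iota_5$ are the values at the roots of $\Gamma$ of
\begin{equation}
\frac{L^2}{2(R_5Q_5'-Q_5R_5')}.
\label{i5}
\end{equation}
\item[\bf(c)] The sums $\sigma=\iota_1+\iota_2+\iota_3$ and $\tau=\iota_4+\iota_5$ depend only on $a$:
\begin{equation}
\sigma=\tfrac1{12}+3S(13),\qquad\tau=-\tfrac32S(16).
\label{st}
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
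(a) On the line $U_1=0$ the first component of $W_4$ is $-U_2^2$, so the origin is the only zero there. Off this line we use coordinates $(m,s)$ with $U=(m,ms)$. In them
\[
W_4=3m^2\bigl(M(s)-m\bigr)\,\pd_m+m\bigl(G(s)-ms\bigr)\,\pd_s,\qquad\lambda_4=m\bigl(L(s)+m\bigr).
\]
The zeros are given by $m=M(s)$ and $\Delta(s)=0$. By Lemma \ref{residue}, $M$ does not vanish at the roots of $\Delta$, so each root gives a zero. There
\[
\det dW_4=-3m^3(G'-M-sM')=-3m^3\Delta'\ne0,
\]
and \eqref{i4} follows.

\smallskip

(b) A zero with $U_1=0$ would satisfy $U_2^2=1$ and $Q_5(0,1)+b=0$. But $Q_5(0,1)+b$ is the coefficient of $s^2$ in $\Gamma$, which is nonzero. For $U=(m,ms)$, the equation $W_5=0$ is equivalent to $\Gamma(s)=0$ and $m^2R_5(s)=-1$. By Lemma \ref{residue}, $R_5$ does not vanish at the roots of $\Gamma$, so each root gives two opposite zeros. There
\[
\det dW_5=2m^2(R_5Q_5'-Q_5R_5')=2m^2R_5\Gamma'\ne0,\qquad\lambda_5=mL(s),
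\]
and \eqref{i5} follows.

\smallskip

(c) The expression \eqref{i4} equals
\[
\frac{3L^2}{(G'+13L)\Delta'}-\frac{2L+M}{3\Delta'}.
\]
Sum it over the roots of $\Delta$. The first term gives $3S(13)$, by Lemma \ref{residue}. The sum of $(2L+M)/\Delta'$ is the ratio of the leading coefficients of $M$ and $\Delta$, which is $-\frac14$. This proves the formula for $\sigma$. At a root of $\Gamma$, the expression \eqref{i5} equals $-\frac32L^2/\bigl((G'+16L)\Gamma'\bigr)$, and Lemma \ref{residue} gives the formula for $\tau$.
\end{proof}

\subsection{Making all the zeros resonant}
\label{s2.3}

By \eqref{S}, the relations \eqref{st} can be written as
\begin{equation}
36(2e_2+39e_3)=(1-12\sigma)\,\chi(13),\qquad3(e_2+24e_3)=\tau\,\chi(16).
\label{linear}
\end{equation}
For given $(\sigma,\tau)$ this is a linear system in $(e_2,e_3)$.

\begin{lem}
\label{small}
For $(\sigma,\tau)$ sufficiently close to $(0,0)$, the system \eqref{linear} has a unique solution. The corresponding polynomial $\chi$ has no root in $[13,16]$.
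\end{lem}

\begin{proof}
At $\sigma=\tau=0$ the system reads $97e_2+793e_3=-1$ and $e_2+24e_3=0$. It is nonsingular, with solution $(e_2,e_3)=(-24,1)/1535$. For this solution
\[
1535\,\chi(A)=A^3-24A^2+1535.
\]
This function is decreasing on $[13,16]$ and equals $-324$ at $A=13$, so it has no root in the interval. Both conclusions persist for nearby $(\sigma,\tau)$, by continuity and compactness of the interval.
\end{proof}

Let $\widetilde\cU\to\cU$ be the finite \'etale cover on which the roots of $\Delta$ and of $\Gamma$ are ordered. The indices define a morphism $\iota=(\iota_1,\dots,\iota_5):\widetilde\cU\to\C^5$.

\begin{prop}
\label{dominant}
The image of $\iota$ contains a nonempty Zariski open subset of $\C^5$.
\end{prop}

\begin{proof}
The image is constructible, so it suffices to find one point at which $d\iota$ is surjective. We show that each of the following three conditions holds for general parameters. None depends on the ordering of the roots.

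\smallskip

{\it The map $a\mapsto(\sigma,\tau)$ of \eqref{st} is a submersion.} Every pair $(e_2,e_3)$ comes from some $a$ with $\sum a_j=0$. So by Lemma \ref{small} the image of this rational map contains a neighbourhood of $(0,0)$. Hence the map is dominant, and is a submersion at a general point.

\smallskip

{\it The roots of $\Delta$ are distinct, and $\pd(\iota_1,\iota_2,\iota_3)/\pd(s_1,s_2,s_3)$ has rank two.} Since $\sigma$ does not depend on the $s_j$, the rank is at most two. So the condition is Zariski open in $(s_1,s_2,s_3,a)$, and we need only check it at one point. Take $a=0$. Then $L=0$ and $M=-G'/9$. Use the coefficients of $G=s^3+g_2s^2+g_1s+g_0$ as local coordinates in place of the $s_j$. We find
\[
\Delta=\tfrac43s^3+\tfrac{11}9g_2s^2+\tfrac{10}9g_1s+g_0,
\]
and \eqref{i4} becomes
\[
\frac{G'}{27\Delta'}=\frac1{36}+\frac{g_2s+g_1}{162\,\Delta'}.
\]
At $g_2=g_1=0$ and $g_0=-\frac43$, the roots of $G$ are distinct, and the roots of $\Delta$ are the three cube roots of unity $\zeta$. The derivatives of the indices with respect to $g_2$ and $g_1$ are the vectors $(\zeta^{-1}/648)_\zeta$ and $(\zeta^{-2}/648)_\zeta$. These are linearly independent.

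\smallskip

{\it The polynomial $\Gamma$ is quadratic with distinct roots, and $\pd(\iota_4,\iota_5)/\pd b\ne0$.} Suppose $a\ne0$ and $\chi(16)\ne0$. By \eqref{edge}, $Q_5/R_5$ is a map $\PP^1\to\PP^1$ of degree two. For general $b$ its fibre over $b$ consists of two distinct finite points. These are the roots of $\Gamma$, and they move with nonzero derivative in $b$. The denominator of \eqref{i5}, viewed as a quadratic form, vanishes at the two distinct ramification points of the map. The numerator is the square of a nonzero linear form. So \eqref{i5} is a nonconstant function of $s$, and the claim holds for general $b$.

\smallskip

The space of parameters is irreducible, so some point of $\cU$ satisfies all three conditions. At such a point the vectors $\pd\iota/\pd s_j$ and $\pd\iota/\pd b$ lie in the three-dimensional subspace $\{\sigma=\tau=0\}$ of $\C^5$. They span it, because $\iota_1,\iota_2,\iota_3$ do not depend on $b$. The derivatives in the $a$ directions span the quotient by this subspace. Hence $d\iota$ is surjective.
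\end{proof}

\begin{cor}
\label{choice}
There are parameters in $\cU$ such that $\chi$ has no root in $[13,16]$, and each of the seven zeros of Proposition \ref{sums} is resonant of order at least $3$.
\end{cor}

\begin{proof}
Let $\rho_0\ge3$. Consider the points of $\C^5$ with coordinates $-1/(\rho_i(\rho_i+A_i))$, where $(A_i)=(13,13,13,16,16)$ and the $\rho_i\ge\rho_0$ are integers. They form a product of five infinite sets, so they are Zariski dense. By Proposition \ref{dominant}, one of them lies in the image of $\iota$. For it $|\sigma|,|\tau|\le3/\rho_0^2$. So Lemma \ref{small} applies if $\rho_0$ was chosen large enough.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
\label{s2.4}

Fix parameters as in Corollary \ref{choice}. It remains to choose the higher coefficients of $f$ and $g$. Let $\rho_{\max}$ be the largest of the orders of resonance. Let $\mathcal F$ be the affine space of pairs of polynomials $(f,g)$ of the form \eqref{fg} and of degree at most $10+\rho_{\max}$.

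\smallskip

Let $\xi$ be one of the seven zeros, say a zero of $W_\kappa$ which is resonant of order $\rho$. Since $\lambda_\kappa(\xi)\ne0$, we may divide \eqref{Ek} by $\ell_\kappa$ near $(0,\xi)$. This gives a system \eqref{system} with $B=dW_\kappa(\xi)/\lambda_\kappa(\xi)$. The matrix $B$ is the same for all $(f,g)\in\mathcal F$, and its eigenvalues are $\rho$ and a negative number. So the obstruction at $\xi$ is a polynomial map
\[
o_\xi:\mathcal F\longrightarrow\operatorname{coker}(\rho-B)\cong\C.
\]

We claim that $o_\xi$ is not constant. Since $11\le2\kappa+\rho\le10+\rho_{\max}$, we may add $z^{2\kappa+\rho}v$ to $(f,g)$, for any $v\in\C^2$, without leaving $\mathcal F$. This adds $z^\rho v/\ell_\kappa$ to $\Phi$. It therefore leaves $U^*$ unchanged and adds $v/\lambda_\kappa(\xi)$ to $r$, which proves the claim.

\smallskip

Choose $(f,g)\in\mathcal F$ at which none of the seven polynomials $o_\xi$ vanishes. By Lemma \ref{obstruction}, the solution required by Proposition \ref{locate} does not exist. Hence $X$ has no formal invariant curve. \qed

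\section{Hamiltonian vector fields and higher dimensions}
\label{s3}

In higher dimension there are more exponents at each zero, and one leading part is enough. We use scalar differential equations, and choose them so that the possible leading coefficients of a solution collapse to one or two values.

\begin{thm}
\label{main2}
{\bf(a)} For every $N\ge4$ there is a divergence-free polynomial vector field on $\C^N$ which vanishes at the origin and has no formal invariant curve.

\smallskip

\noindent{\bf(b)} For every $n\ge3$ there is a polynomial $H$ on $\C^{2n}$ whose Hamiltonian vector field vanishes at the origin and has no formal invariant curve.

\smallskip

In both cases the zero is isolated, and the coefficients can be taken rational.
\end{thm}

\subsection{Reduction to a scalar equation}
\label{s3.1}

Fix an integer $h\ge1$. For a Puiseux series $w$ in $x$, put $D=x^hw\,\theta$. Then
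\begin{equation}
D^jx=x^{1+jh}P_j(w),\qquad\text{where}\quad P_0=1,\quad P_{j+1}=w\,(\theta+1+jh)P_j.
\label{Pj}
\end{equation}
The differential polynomial $P_j$ has integer coefficients and is homogeneous of degree $j$, and $P_j(1)>0$. Its indicial polynomial $\Pi_j$ at $1$ satisfies
\begin{equation}
\Pi_1=1,\qquad\Pi_{j+1}(\nu)=(\nu+1+jh)\Pi_j(\nu)+P_{j+1}(1),
\label{Pij}
\end{equation}
so it has degree $j-1$. Put $\omega=w\,\theta w$. Writing $x_1=Dx$ and $x_2=D^2x$, we have
\begin{equation}
w=\frac{x_1}{x^{1+h}},\qquad\omega=\frac{x\,x_2-(1+h)x_1^2}{x^{2+2h}}.
\label{wo}
\end{equation}
We will also use \eqref{wo} to regard $w$ and $\omega$ as rational functions of three independent variables $x,x_1,x_2$.

\begin{lem}
\label{reduce}
Let $X$ be a vector field on $(\C^N,0)$ with $X(0)=0$. Let $x$ be a coordinate such that $x,Xx,\dots,X^{N-1}x$ generate the maximal ideal, and let $\gamma$ be a formal invariant curve. Then $x\circ\gamma\ne0$, and $X$ acts along $\gamma$ as $D=x^hw\,\theta$ for some Puiseux series $w$. If $w\ne0$, then $\ord P_j(w)=j\ord w$ for all $j$.
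\end{lem}

\begin{proof}
If $x\circ\gamma=0$, then all the $X^jx$ vanish along $\gamma$ by Lemma \ref{curves}(a), which forces $\gamma=0$. So $x\circ\gamma\ne0$, and Lemma \ref{curves}(b) gives $w$.

Each series $D^jx=(X^jx)\circ\gamma$ has positive order, because $X(0)=0$. The operator $\theta$ preserves the order of a nonzero series of positive order. So if $w\ne0$, induction gives $\ord D^jx=1+j(h+\ord w)$, and we conclude by \eqref{Pj}.
\end{proof}

\begin{lem}
\label{tune}
Let $\Pi$ be a polynomial of degree at least $3$ with rational coefficients. Let $\Xi(\nu)$ be either $\nu$, or $\nu(\nu+c)$ with $c$ a positive integer. Then there are a rational number $\psi$ and a positive integer $\rho$ such that $\rho$ is the smallest positive real root of $\Pi(\nu)-\Pi(0)-\psi\,\Xi(\nu)$.
\end{lem}

\begin{proof}
The rational function $\varphi=(\Pi-\Pi(0))/\Xi$ is continuous on $[0,\infty)$. Its absolute value is eventually strictly increasing and tends to infinity. So for a large integer $\rho$ we have $|\varphi(\nu)|<|\varphi(\rho)|$ whenever $0<\nu<\rho$. Take $\psi=\varphi(\rho)$.
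\end{proof}

\subsection{Proof of Theorem \ref{main2}(a)}

Take $h=N-2$ and $\beta=P_N(1)$. Choose $\psi$ and $\rho$ by Lemma \ref{tune}, with $\Pi=\Pi_N$ and $\Xi=\nu$. Using \eqref{wo}, define
\[
F(x,x_1,x_2)=x^{1+Nh}\bigl(\beta w^N-\beta(w-1)^N+\psi\omega+x^\rho\bigr).
\]
The term $w^N$ cancels, and $1+Nh=(N-1)(1+h)$. So $F$ is a polynomial, and it vanishes at the origin. On $\C^N$, with coordinates $x=x_0,x_1,\dots,x_{N-1}$, put
\[
X=x_1\pd_{x_0}+\dots+x_{N-1}\pd_{x_{N-2}}+F\,\pd_{x_{N-1}}.
\]
Since $N\ge4$, the polynomial $F$ does not involve $x_{N-1}$. Hence $\dv X=0$.

\smallskip

Suppose $X$ has a formal invariant curve, and let $w$ be given by Lemma \ref{reduce}. Along the curve $D^Nx=F$, that is,
\[
\cE(w):=P_N(w)+\beta\bigl((w-1)^N-w^N\bigr)-\psi\,w\,\theta w=x^\rho.
\]
If $\ord w<0$, then $P_N(w)$ has order $N\ord w$, while all the other terms have order at least $(N-1)\ord w$. This is impossible, so $\ord w\ge0$.

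For a constant $c$ we have $\cE(c)=\beta(c-1)^N$, which vanishes only at $c=1$. Since $\Pi_N(0)=N\beta$ by homogeneity, the indicial polynomial there is $\Pi_N(\nu)-\Pi_N(0)-\psi\nu$. Its smallest positive root is $\rho$, and Lemma \ref{scalar} gives a contradiction. \qed

\subsection{Proof of Theorem \ref{main2}(b)}

Take $h=n-2$ and $k=2+2nh=(2n-2)(1+h)$. We look for a Hamiltonian
\begin{equation}
H=p_1q_2+\dots+p_{n-1}q_n+\tfrac12p_n^2-\Lambda(q_1,q_2,q_3),
\label{ham}
\end{equation}
where $\Lambda$ is a polynomial vanishing to order at least four at the origin. Write $\Lambda_j=\pd\Lambda/\pd q_j$ and $p_0=0$. The vector field $X$ of $H$ is
\[
\dot q_j=q_{j+1}\quad(j<n),\qquad\dot q_n=p_n,\qquad\dot p_j=-p_{j-1}+\Lambda_j\quad(1\le j\le n).
\]
Put $x=q_1$. The linear parts of $x,Xx,\dots,X^{2n-1}x$ are, up to sign, $q_1,\dots,q_n,p_n,\dots,p_1$. So Lemma \ref{reduce} applies to any formal invariant curve $\gamma$.

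\medskip

\noindent{\bf The energy equation.} We have $H\circ\gamma=0$. Indeed, if $D\ne0$ this follows from $D(H\circ\gamma)=0$ and $H(0)=0$. If $D=0$, then $X$ and hence $dH$ vanish along $\gamma$, with the same conclusion.

Along $\gamma$ we have $q_j=D^{j-1}x$, $p_n=D^nx$ and $p_{j-1}=-Dp_j+\Lambda_j$. Substituting in \eqref{ham} gives $E_0+E_\Lambda=0$, where
\begin{align*}
E_0&=\tfrac12(D^nx)^2+\sum_{j=1}^{n-1}(-1)^{n-j}D^jx\cdot D^{2n-j}x,\\
E_\Lambda&=q_2(\Lambda_2-D\Lambda_3)+q_3\Lambda_3-\Lambda.
\end{align*}
By \eqref{Pj}, $E_0=x^k\cT(w)$, where $\cT$ is a homogeneous differential polynomial of degree $2n$ which does not depend on $\Lambda$. For any $w$, the sum $DE_0$ telescopes to $(-1)^{n-1}Dx\cdot D^{2n}x$. Cancelling a factor $w$ gives the identity
\begin{equation}
(\theta+k)\,\cT(w)=(-1)^{n-1}P_{2n}(w).
\label{T}
\end{equation}
Hence $\beta:=\cT(1)$ is a nonzero rational number. Also the indicial polynomial $\Pi$ of $\cT$ at $1$ satisfies $(\nu+k)\Pi=(-1)^{n-1}\Pi_{2n}$, so it has degree $2n-2\ge4$.

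\medskip

\noindent{\bf The choice of $\Lambda$.} Choose $\psi$ and $\rho$ by Lemma \ref{tune}, with this $\Pi$ and with $\Xi=\nu(\nu+k-h)$. Write
\[
\beta\bigl((w^2-1)^n-w^{2n}\bigr)=\sum_{j=0}^{n-1}\phi_jw^{2j}.
\]
Using \eqref{wo} with $(x,x_1,x_2)=(q_1,q_2,q_3)$, define
\begin{equation}
\Lambda=x^k\Bigl(\,\sum_{j=0}^{n-1}\frac{\phi_j}{2j-1}\,w^{2j}+\frac\psi2\,\omega^2+x^\rho\Bigr).
\label{Lambda}
\end{equation}
Since $k=(2n-2)(1+h)$ and $2n-2\ge4$, this is a polynomial in $q_1,q_2,q_3$. Each of its monomials has degree at least four.

The expression $E_\Lambda$ is linear in $\Lambda$. The term $x^kw^{2j}$ contributes $(2j-1)x^kw^{2j}$, and $x^{k+\rho}$ contributes $-x^{k+\rho}$. For the term $\frac12x^k\omega^2$ we compute
\begin{gather*}
q_2\Lambda_2=-2(1+h)x^kw^2\omega,\qquad q_3\Lambda_3=x^k\omega\bigl(\omega+(1+h)w^2\bigr),\\
q_2D\Lambda_3=x^kw^2(\theta+k-1-2h)\omega.
\end{gather*}
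So this term contributes $x^k\bigl(\frac12\omega^2-w^2(\theta+k-h)\omega\bigr)$. The energy equation becomes
\begin{equation}
\cE(w):=\cT(w)+\beta\bigl((w^2-1)^n-w^{2n}\bigr)+\psi\bigl(\tfrac12\omega^2-w^2(\theta+k-h)\omega\bigr)=x^\rho.
\label{energy}
\end{equation}

\noindent{\bf The contradiction.} Suppose $\ord w<0$. By \eqref{T} and Lemma \ref{reduce}, $\ord\cT(w)\le2n\ord w$. The other terms of $\cE$ have degree at most $2n-2$, so their order is at least $(2n-2)\ord w$. This contradicts \eqref{energy}. Hence $\ord w\ge0$.

For a constant $c$ we have $\cE(c)=\beta(c^2-1)^n$, which vanishes only at $c=\pm1$. Now $\Pi(0)=2n\beta$ by homogeneity, and $\cE(-w)=\cE(w)$. So the indicial polynomials of $\cE$ are
\[
I_{\pm1}(\nu)=\pm\bigl(\Pi(\nu)-\Pi(0)-\psi\,\nu(\nu+k-h)\bigr).
\]
Both have smallest positive root $\rho$. By Lemma \ref{scalar}, equation \eqref{energy} has no solution with $\ord w\ge0$. So $\gamma$ does not exist. \qed

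\begin{ex}
Take $n=3$, so that $h=1$, $k=8$ and $P_j(1)=j!$. Then $\beta=6!/8=90$. Induction in \eqref{Pij} gives
\[
(\nu-1)\Pi_j=(\nu+1)\cdots(\nu+j)-(j+1)!.
\]
With $\Xi=\nu(\nu+7)$ we obtain
\[
\Pi=\frac{(\Xi+6)(\Xi+10)(\Xi+12)-5040}{\Xi-8}=\Xi^2+36\,\Xi+540.
\]
For $\psi=44$ we get $I_1=\nu(\nu+7)(\nu-1)(\nu+8)$, so we may take $\rho=1$. Then \eqref{ham} and \eqref{Lambda} give the Hamiltonian \eqref{explicit} of the Introduction.
\end{ex}

\section{Relation with other works and further research}
\label{s4}

We end by recording where our ingredients come from and what remains open.

\begin{center}\textbf{The work of G\'omez-Mont, Luengo and Olivares \cite{GL,LO}}\end{center}

The idea of removing each candidate separatrix by a resonance goes back to \cite{GL}, and was carried to higher dimension in \cite{LO}. Those papers impose no conservation law. With a preserved volume form in dimension three, the two exponents at a nondegenerate zero have a fixed negative sum. Every resonant zero therefore has negative index. What is new in \S\ref{s2} is the use of two leading parts, whose common terms carry the two parameters $e_2,e_3$. This is enough to prescribe the two index sums independently.

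\begin{center}\textbf{The work of Lins Neto and Pereira \cite{LP}}\end{center}

Lins Neto and Pereira showed that for foliations of $\PP^2$ of a given degree at least two, the Baum--Bott formula is the only relation among the Baum--Bott indices. Proposition \ref{dominant} is a statement of the same kind. Computing a differential at a point with cyclic symmetry, as we do in its proof, is modelled on their use of the Jouanolou foliation. Relations among exponents obtained from residue formulas appear in Guillot \cite{Gu}, and for homogeneous potentials in Maciejewski and Przybylska \cite{MP}.

\begin{center}\textbf{Newton polygons of differential equations}\end{center}

The comparisons of orders in \S\ref{s3} are an instance of the Newton--Puiseux method for differential equations; see J.~Cano \cite{Ca}. The function \eqref{ham} is Ostrogradsky's Hamiltonian for the Lagrangian $\frac12(x^{(n)})^2+\Lambda(x,\dot x,\ddot x)$.

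\begin{center}\textbf{Local diffeomorphisms}\end{center}

Abate and Tovena \cite{AT} adapted the examples of \cite{GL} to maps tangent to the identity. Our theorems have a similar consequence for conservative maps.

\begin{cor}
There is a volume-preserving germ of biholomorphism of $(\C^3,0)$, tangent to the identity, none of whose positive iterates preserves a formal curve. For each $n\ge3$ there is a symplectic germ of $(\C^{2n},0)$ with unipotent linear part and the same property.
\end{cor}

\begin{proof}
Take the time-one map $\phi$ of the field $X$ of Theorem \ref{main1} or Theorem \ref{main2}(b). The linear part of $X$ is zero in the first case and nilpotent in the second. Let $\mathfrak m$ be the maximal ideal of the formal power series ring. Suppose that $\phi^m$ preserves the prime ideal $\mathfrak p$ of a formal curve, and let $\varphi\in\mathfrak p$.

Modulo $\mathfrak m^j$, the series $\varphi\circ\exp(tX)$ is a polynomial in $t$. It lies in $\mathfrak p+\mathfrak m^j$ when $t$ is a positive multiple of $m$, hence for all $t$. Differentiating at $t=0$ and letting $j$ grow gives $X\mathfrak p\subset\mathfrak p$. So $X$ induces a continuous derivation of the local ring of the curve. This ring is finite over $\C[[x]]$ for any coordinate $x\notin\mathfrak p$, so the derivation is $(Xx)\,d/dx$. The curve is therefore invariant under $X$, which is a contradiction.
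\end{proof}

\begin{center}\textbf{Two degrees of freedom}\end{center}

We do not know whether every Hamiltonian germ on $(\C^4,0)$ with an isolated critical point has a separatrix. The construction of \S\ref{s3} needs a third position variable, so it does not apply. Any separatrix lies in the threefold $\{H=H(0)\}$, on which the flow preserves a volume form, and so the method of \S\ref{s2} is a natural one to try. We have not found a Hamiltonian family with enough parameters for an analogue of Proposition \ref{dominant}.

\end{document}
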